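\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CY metrics and KRS on direct sum bundles by minimization]{Complete Calabi-Yau metrics and K\"ahler-Ricci solitons on direct sum bundles by finite-dimensional minimization}
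\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a root of the canonical bundle of a K\"ahler-Einstein Fano manifold. We give a short, self-contained proof of Cifarelli's existence theorem for complete Calabi-Yau metrics and shrinking, steady, and expanding K\"ahler-Ricci solitons on direct sums of powers of $L$. The profile function of the metric is written as an average over exponential random variables, and its boundary conditions become the critical point equations of a proper function. The proof applies to any number of summands and gives conical asymptotics with all derivatives. It also yields Cifarelli's Calabi-Yau metrics of volume growth $R^{2n-1}$, and steady solitons with the same growth. We do not obtain the growth $R^{(4n-2)/3}$ announced for the latter, and we explain why this Ansatz cannot produce it.
\end{abstract}

\maketitle
\tableofcontents

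\section{Introduction}

Calabi \cite{Calabi} found a complete Ricci-flat K\"ahler metric on the canonical bundle of any K\"ahler-Einstein Fano manifold $B$ by reducing the problem to an ordinary differential equation. His method also produces \emph{gradient K\"ahler-Ricci solitons}. These are K\"ahler metrics satisfying
\begin{equation}\label{krs}
\Ric_\omega+\tfrac12\mathcal L_X\omega=\lambda\omega
\end{equation}
for a real holomorphic gradient vector field $X$, and they are called \emph{shrinking}, \emph{steady}, or \emph{expanding} as $\lambda$ is positive, zero, or negative. Through the work of Koiso, Cao, Feldman-Ilmanen-Knopf, Futaki-Wang, and Li \cite{Koiso,Cao,FIK,FW,Li}, such solitons are known on sums of copies of a single line bundle over $B$. Summands of different degrees break the symmetry that the method requires. Martelli-Sparks \cite{MS} and Cifarelli \cite{Cif} overcame this with the hamiltonian 2-forms of \cite{ACG,ACGT}. Our purpose is to give a simpler proof of the results of \cite{Cif}.

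Throughout, $B$ is a K\"ahler-Einstein Fano manifold of dimension $d_B\ge1$ and index $i_B$, and $L^{i_B}=K_B$. Given positive integers $m_j,n_j$, let $M$ be the total space of
\[
E=\bigoplus_{j=1}^\ell E_j\to B,\qquad E_j=(L^{m_j})^{\oplus n_j},
\]
and set
\[
r=\sum_j n_j,\qquad n=\dim_\C M=d_B+r,\qquad \delta=\sum_j n_jm_j .
\]
We call a K\"ahler structure $(g,J)$ \emph{asymptotically conical} if, outside a compact set and up to a diffeomorphism,
\[
|\nabla^k(g-g_0)|+|\nabla^k(J-J_0)|=O(\rho^{-2-k})\qquad\text{for all }k\ge0,
\]
where $(g_0,J_0)$ is a K\"ahler cone with radius function $\rho$. This implies quadratic curvature decay and euclidean volume growth. We write $\vol_g\sim R^\gamma$ if large balls $B_g(p_0,R)$ have volume between two positive multiples of $R^\gamma$.

\begin{mtheorem}\label{thmA}
Suppose that $m_1,\dots,m_\ell$ are distinct.
\begin{enumerate}[label=\textnormal{(\roman*)}]
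\item If $\delta=i_B$, then $M$ carries
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item a complete asymptotically conical Calabi-Yau metric, and
\item a one-parameter family of complete steady gradient K\"ahler-Ricci solitons with $\vol_g\sim R^n$.
\end{enumerate}
\item If $\delta<i_B$, then $M$ carries a complete asymptotically conical shrinking gradient K\"ahler-Ricci soliton.
\item If $\delta>i_B$, then $M$ carries a one-parameter family of complete asymptotically conical expanding gradient K\"ahler-Ricci solitons.
\end{enumerate}
The solitons in each family are pairwise non-isomorphic, even after rescaling.
\end{mtheorem}

Theorem A of \cite{Cif} is the case $\ell=2$, with $n_1=n_2=1$ in (ii) and (iii). There, part (iii) is proved with quadratic curvature decay and euclidean volume growth in place of the asymptotics above. The same construction gives metrics with a second kind of geometry at infinity.

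\begin{mtheorem}\label{thmB}
Suppose that $\delta=i_B$, $\ell\ge2$, $n_\ell=1$, and that $m_1,\dots,m_{\ell-1}$ are distinct. Then $M$ carries
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item a complete Calabi-Yau metric with $\vol_g\sim R^{2n-1}$, and
\item a one-parameter family of complete steady gradient K\"ahler-Ricci solitons with $\vol_g\sim R^{2n-1}$, pairwise non-isomorphic even after rescaling.
\end{enumerate}
\end{mtheorem}

For $\ell=2,3$ this is Theorem B of \cite{Cif}, with one exception. Part (b) is stated there with growth $R^{(4n-2)/3}$, and \emph{we do not prove that statement}. The metrics proposed for it are incomplete, as we show in Remark \ref{rem:exponent}. The exponent $2n-1$ agrees with that of the analogous solitons on $\C^n$ in \cite{AC}. Apart from this exponent, Theorems \ref{thmA} and \ref{thmB} also give the existence statements of \cite[Conjecture 1.8]{Cif}.

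\begin{remark}
Parts of Theorem \ref{thmA} can be reached by PDE methods. As noted in \cite{Cif}, part (i) follows from \cite{FOW,AJL,CH,CDsteady} and part (iii) from \cite{CDexp}. When $B$ is toric, the existence of the shrinker in (ii) follows from the recent theorem of Collins-Huang-Tong-Xu \cite{CHTX}. Cifarelli-Conlon-Deruelle \cite{CCD} give a criterion for the existence of shrinkers on resolutions of cones in terms of the Ding functional. We use none of these results.
\end{remark}

The proof has two steps. First, we associate a complete K\"ahler metric on $M$ to numbers $\alpha_1,\dots,\alpha_\ell$ and a function $f$ of one variable with $f(\alpha_j)=m_j\alpha_j$. The metric is the push-forward of a standard symplectic form by an explicit diffeomorphism. No compactification argument is needed, and the conical asymptotics follow by rescaling this diffeomorphism, without computing curvature. Equation \eqref{krs} becomes a linear first order equation for $f$.

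The second step is to find the $\alpha_j$. In \cite{Cif} this is done case by case, through an asymptotic analysis of quotients of integrals. Our main observation is that the equation for $f$ has explicit monotone solutions with
\[
n_jf(\alpha_j)=-\alpha_j\,\frac{\partial\log Z}{\partial\alpha_j}
\]
for an explicit function $Z(\alpha)$. Positivity of $f$ is then evident, and the conditions $f(\alpha_j)=m_j\alpha_j$ hold at the minimum of a proper function.

Several ingredients are not new. The local form of the metrics, their K\"ahler potentials, and the reduction to an ODE are those of \cite{ACG,ACGT}, and the two types of domain come from \cite{AC,Cif}. We rederive what we need, using Jacobi's elliptic coordinates and the Legendre transform as in \cite{Gui}. For Calabi-Yau metrics and shrinkers, the minimization is a form of the volume minimization of Martelli-Sparks-Yau \cite{MSY} and of its weighted version \cite{TZ,CDS}. That the weighted version singles out a candidate soliton vector field on $M$ is remarked in \cite{Cif}; here it produces the metric as well. The averages in Lemma \ref{l:average} are divided differences of a Laplace transform, in the spirit of the Hermite-Genocchi formula.

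Section \ref{s:ansatz} carries out the first step. Section \ref{s:profiles} carries out the second and proves both theorems.

\section{The hamiltonian 2-form Ansatz in moment coordinates}\label{s:ansatz}

We normalize $d^c$ by $dd^c=\sqrt{-1}\partial\bar\partial$. Let $\omega_B$ be K\"ahler-Einstein with $\Ric_{\omega_B}=i_B\omega_B$, and give $L$ a hermitian metric with $dd^c\log|\varsigma|^2=\omega_B$ for local holomorphic frames $\varsigma$. We identify $B$ with the zero section of $E$, and we fix
\[
\lambda=i_B-\delta .
\]
If $\lambda\neq0$, rescaling the metric changes it to $\pm1$. If $\lambda=0$, then $K_M$ is trivial. The letter $C$ denotes positive constants, and $\asymp$ denotes comparability up to such constants.

\subsection{Roots and profile functions}

Let $\alpha_1,\dots,\alpha_\ell$ be distinct nonzero real numbers. We speak of \emph{Type 1} if all are positive, and of \emph{Type 2} if $\ell\ge2$ and only $\alpha_\ell$ is negative. The set
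\[
I=\{\tau\alpha_j:\ \tau\ge1,\ 1\le j\le\ell\}
\]
is a half-line in Type 1 and a union of two half-lines in Type 2. For $x\in\R^\ell_{\ge0}$ define $y$, $\sigma$ and $\xi_1,\dots,\xi_\ell$ by
\[
y=1+\sum_jm_jx_j,\qquad \sigma=\sum_jm_j\alpha_jx_j,\qquad
Q(t)=1-\sum_j\frac{m_j\alpha_jx_j}{t-\alpha_j}=\prod_i\frac{t-\xi_i}{t-\alpha_i}.
\]
If all $x_j>0$, then $Q$ changes sign on each of the $\ell$ components of $I\setminus\{\alpha_1,\dots,\alpha_\ell\}$. So each component contains exactly one $\xi_i$, and the $\xi_i$ are coordinates on the open orthant. Comparing the two expressions for $Q$ at $0$, at $\infty$, and at $\alpha_j$ gives
\begin{equation}\label{roots}
y=\prod_i\frac{\xi_i}{\alpha_i},\qquad \sigma=\sum_i(\xi_i-\alpha_i),\qquad d\log x_j=\sum_i\frac{d\xi_i}{\xi_i-\alpha_j}.
\end{equation}
The equation $Q(\xi_i)=0$ and its differential read
\begin{equation}\label{Qzero}
\sum_j\frac{m_j\alpha_jx_j}{\xi_i-\alpha_j}=1,\qquad \sum_j\frac{m_j\alpha_j\,dx_j}{\xi_i-\alpha_j}=Q'(\xi_i)\,d\xi_i ,
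\end{equation}
and the first of these implies
\begin{equation}\label{Qprime}
\xi_iQ'(\xi_i)=1+\sum_j\frac{m_j\alpha_j^2x_j}{(\xi_i-\alpha_j)^2}\ge1 .
\end{equation}

If $H$ is real-analytic near $I$, then $\sum_iH(\xi_i)$ is a smooth function of $x$ on the \emph{closed} orthant. Indeed, it equals $\frac1{2\pi\sqrt{-1}}\oint HP'/P$ for a contour close to the roots, where $P=\prod_i(t-\xi_i)$ has coefficients affine in $x$.

In particular $N=(\sum_i\xi_i^2)^{1/2}$ is smooth and positive. In Type 1 only one root is unbounded. In Type 2 there are two, of opposite signs; by \eqref{roots} their sum is $\sigma+O(1)$ and their product is $\asymp-y$. Hence
\begin{equation}\label{Nsize}
N\asymp|\sigma|+\sqrt y\quad\text{in both types},\qquad N\asymp y\quad\text{in Type 1}.
\end{equation}

\begin{definition}
A \emph{profile} is a real-analytic function $f$ near $I$ such that
\[
tf(t)>0\ \text{ on }I,\qquad f(\alpha_j)=m_j\alpha_j\ \text{ for all }j,
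\]
and which satisfies one of the following conditions at infinity.
\begin{itemize}
\item \emph{Conical:} we are in Type 1, $f$ is a smooth function of $1/t$ up to $t=\infty$, and $f(\infty)>0$.
\item \emph{Collapsing:} $tf(t)$ has a finite positive limit at each infinite end of $I$.
\end{itemize}
\end{definition}

Every profile is bounded on $I$. Up to a constant factor, and up to $t\mapsto-t$ in Type 2, $f(t)\prod_j(t-\alpha_j)$ is the function called $\Theta$ in \cite{Cif}.

\subsection{Global construction}

Fix a profile $f$. Choosing antiderivatives on $I$, define
\[
h_j=\sum_i\int^{\xi_i}\frac{f(\alpha_j)-f(t)}{(t-\alpha_j)f(t)}\,dt,\qquad \phi=\sum_i\int^{\xi_i}\frac{dt}{f(t)},\qquad s_j=\log x_j+h_j .
\]
The integrands are analytic near $I$, so $h_j$ and $\phi$ are smooth on the closed orthant. By \eqref{roots},
\[
ds_j=m_j\alpha_j\sum_i\frac{d\xi_i}{(\xi_i-\alpha_j)f(\xi_i)} .
\]
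Thus $\partial s/\partial\xi$ is obtained from $\partial\log x/\partial\xi$ by scaling rows and columns. This and \eqref{Qzero} give
\begin{equation}\label{three}
\begin{gathered}
\det\frac{\partial s}{\partial\log x}=\prod_i\frac{f(\alpha_i)}{f(\xi_i)},\qquad
\sum_jx_j\,ds_j=d\phi,\\
\sum_jdx_j\otimes ds_j=\sum_i\frac{Q'(\xi_i)}{f(\xi_i)}\,d\xi_i\otimes d\xi_i .
\end{gathered}
\end{equation}
The last tensor is positive definite by \eqref{Qprime}.

Write points of $M$ as $v=(v_1,\dots,v_\ell)$ with $v_j\in E_j$, and put $x_j=|v_j|^2$. Since $L$ is negative, $\hat\omega=\omega_B+dd^c|v|^2$ is a K\"ahler form on $M$. Its volume form is a constant multiple of $y^{d_B}\nu$, where $\nu$ is the product of $\omega_B^{d_B}$ with the euclidean volume form of the fibers. Define
\[
\Psi:M\to M,\qquad \Psi(v)=\big(e^{h_1(x)/2}v_1,\dots,e^{h_\ell(x)/2}v_\ell\big),
\]
and let $V=\sum_jx_j\partial/\partial x_j$ be the generator of the dilations $v\mapsto e^{\tau/2}v$.

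\begin{prop}\label{p:global}
The map $\Psi$ is a diffeomorphism, and $\omega=\Psi_*\hat\omega$ is a K\"ahler form for the standard complex structure $J$ of $M$. If, for some $a\in\R$,
\begin{equation}\label{ode}
\mathcal D_af:=f'+\Big(a+\frac{d_B}t\Big)f+\sum_jn_j\frac{f(t)-f(\alpha_j)}{t-\alpha_j}=-\lambda\quad\text{on }I,
\end{equation}
then $\omega$ solves \eqref{krs} with
\begin{equation}\label{field}
X=-a\nabla\sigma=-a\sum_jm_j\alpha_jX_j,
\end{equation}
where $X_j$ is the radial vector field of $E_j$.
\end{prop}

Here and below, functions of $x$ and the field $V$ are carried over to the target of $\Psi$.

\begin{proof}
The map $\Psi$ preserves the fibers of $E$, and by \eqref{three} its Jacobian on each fiber is
\begin{equation}\label{jac}
\Jac=\prod_je^{n_jh_j}\prod_i\frac{f(\alpha_i)}{f(\xi_i)}>0 .
\end{equation}
To see that $\Psi$ is proper, let $u=\sum_jx_js_j-\phi$ and $|x|=\sum_j x_j$. By \eqref{three} we have $du=\sum_js_jdx_j$, and so $V(u/|x|)=\phi/|x|$. The behavior of $f$ at infinity gives $\phi\ge C^{-1}N-C$ in Type 1 and $\phi\ge C^{-1}N^2-C$ in Type 2. By \eqref{Nsize}, $\phi\ge C^{-1}|x|-C$ in both cases. Integrating along rays, we find that $u/|x|\to\infty$ uniformly as $|x|\to\infty$, and therefore
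\[
\max_js_j\ge\frac{u+\phi}{|x|}\to\infty .
\]
Since $z=\Psi(v)$ satisfies $\log|z_j|^2=s_j$, the map is proper. A proper local diffeomorphism of $\C^r$ is a covering, hence a diffeomorphism. Thus $\Psi$ is a diffeomorphism.

On the dense set where all $z_j\ne0$, let $\theta_j=d^c\log|z_j|^2$. Then $d\theta_j=m_j\omega_B+\omega_j$, with $\omega_j$ the Fubini-Study form of $\PP^{n_j-1}$. Multiplying $z_j$ by a positive function preserves $\theta_j$, so
\begin{equation}\label{omega}
\omega=\omega_B+d\sum_jx_j\theta_j=y\,\omega_B+\sum_jx_j\omega_j+\sum_jdx_j\wedge d^cs_j .
\end{equation}
By \eqref{three}, this form equals $\omega_B+dd^c\phi$ and is positive. Being symplectic on all of $M$, it is K\"ahler on all of $M$. We also read from \eqref{omega} that $\nabla x_j=2\,\partial/\partial s_j=X_j$, and that on the span of these vector fields
\begin{equation}\label{orbit}
g=\frac12\sum_jdx_j\otimes ds_j=\frac12\sum_i\frac{Q'(\xi_i)}{f(\xi_i)}\,d\xi_i^2 .
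\end{equation}

Finally, in the linear coordinates given by a frame $\varsigma$, the volume form of the fibers has density $|\varsigma|^{2\delta}$. So $\nu$ has Ricci form $(i_B-\delta)\omega_B=\lambda\omega_B$. Since $\omega^n$ is a constant multiple of $y^{d_B}\Jac^{-1}\nu$, we get
\[
\Ric_\omega-\lambda\omega=-dd^cG,\qquad G=d_B\log y-\log\Jac+\lambda\phi .
\]
By \eqref{roots} and \eqref{jac},
\[
d(G+a\sigma)=\sum_i\frac{(\mathcal D_af)(\xi_i)+\lambda}{f(\xi_i)}\,d\xi_i .
\]
Hence \eqref{ode} gives $\Ric_\omega-\lambda\omega=a\,dd^c\sigma=-\frac12\mathcal L_X\omega$.
\end{proof}

\subsection{Asymptotic geometry}

\begin{prop}\label{p:volume}
The metric $g$ is complete. If $f$ is collapsing, then $\vol_g\sim R^n$ in Type 1 and $\vol_g\sim R^{2n-1}$ in Type 2.
\end{prop}

\begin{proof}
By \eqref{orbit} and \eqref{Qprime}, the gradients of the $\xi_i$ are orthogonal and $|\nabla\xi_i|^2\le2\xi_if(\xi_i)$. Therefore
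\[
|\nabla N|^2\le2\max_i\xi_if(\xi_i)\le CN .
\]
So $\sqrt N$ is a proper Lipschitz function, and $g$ is complete.

Suppose that $f$ is collapsing, so that $tf(t)\asymp1$ on $I$. Then $N$ itself is Lipschitz. On the other hand $V\xi_i=1/Q'(\xi_i)$ by \eqref{Qzero}, so
\[
|V|^2=\frac12\sum_i\frac1{Q'(\xi_i)f(\xi_i)}\le\frac12\sum_i\frac{\xi_i}{f(\xi_i)}\le CN^2 .
\]
The flow line $\tau\mapsto\tau x$, $1/y\le\tau\le1$, joins a given point to the compact set $\{y\le2\}$. By \eqref{Nsize}, its length is at most
\[
C\int_{1/y}^1\big(\tau|\sigma|+\sqrt{\tau y}\big)\frac{d\tau}\tau\le CN .
\]
Thus $1+\operatorname{dist}(p_0,\cdot)\asymp N$, and it suffices to estimate the volume of $\{N\le R\}$.

The volume form of $\hat\omega$ pushes forward to a multiple of $y^{d_B}\prod_jx_j^{n_j-1}dx$, whose density has degree $n-\ell$. In Type 1 the region is comparable to $\{y\le R\}$, which has volume $\asymp R^n$. In Type 2 it is comparable to $\{y\le R^2,\ |\sigma|\le R\}$. This is a slab of width $\asymp R$ around a hyperplane that meets the open orthant, inside a simplex of size $R^2$. Its volume is $\asymp R^{2(n-\ell)}R^{2(\ell-1)}R=R^{2n-1}$.
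\end{proof}

\begin{prop}\label{p:cone}
If $f$ is conical, then $(g,J)$ is asymptotically conical.
\end{prop}

\begin{proof}
Put $b_j=f(\alpha_j)/f(\infty)>0$. The antiderivative defining $h_j$ has the form $(b_j-1)\log t+K_j(1/t)$, with $K_j$ smooth up to $0$. The numbers $1/\xi_i$ are the zeros of
\[
\frac{Q(1/\eta)}y=1+\sum_j\frac{m_j\bar x_j}{\alpha_j\eta-1},\qquad \bar x=\frac xy .
\]
They are therefore the roots of a monic polynomial whose coefficients are affine in $\bar x$. On the closed simplex $\{\bar x_j\ge0,\ \sum_j m_j\bar x_j\le1\}$, all but one of these roots stay away from $0$. The remaining one is simple, hence smooth in $\bar x$, when it is near $0$. Using the contour integral for the other roots, and \eqref{roots}, we obtain
\[
h_j=(b_j-1)\log y+k_j(x/y),\qquad k_j\text{ smooth on the closed simplex}.
\]

For $0<\epsilon\le1$ let $D_\epsilon(v)=\epsilon^{-1/2}v$, and let $\Lambda_\epsilon$ be the biholomorphism $z_j\mapsto\epsilon^{b_j/2}z_j$. With $y_\epsilon=\epsilon+\sum_jm_jx_j$, the map $\Psi_\epsilon=\Lambda_\epsilon\circ\Psi\circ D_\epsilon$ is
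\[
v_j\longmapsto y_\epsilon^{(b_j-1)/2}\,e^{k_j(x/y_\epsilon)/2}\,v_j .
\]
This is smooth in $(\epsilon,v)\in[0,1]\times(M\setminus B)$. By \eqref{jac} and the boundedness of $f$, its Jacobian is locally bounded below as $\epsilon\to0$, so $\Psi_0$ is a local diffeomorphism. Hence the rescaled K\"ahler structures
\[
\big(\epsilon D_\epsilon^*\Psi^*\omega,\ D_\epsilon^*\Psi^*J\big)=\big(\epsilon\,\omega_B+dd^c|v|^2,\ \Psi_\epsilon^*J\big)
\]
extend smoothly to $\epsilon=0$ on $M\setminus B$. Call them $(g_\epsilon,J_\epsilon)$. Since $dd^c|v|^2$ is nondegenerate off $B$, the limit $(g_0,J_0)$ is K\"ahler.

By construction $\mathcal L_Vg_0=g_0$. The coordinates $s_j$ of $\Psi_0$ satisfy $Vs_j=b_j$, so for the metric $g_0$,
\[
V=\sum_jb_j\frac\partial{\partial s_j}=\frac14\nabla\rho^2,\qquad\text{where }\rho^2=2\sum_jb_jx_j .
\]
As $V\rho^2=\rho^2$, we get $|\nabla\rho|=1$ and $V=\frac12\rho\,\partial_\rho$. Thus $g_0$ is a cone over the compact link $\{\rho=1\}$. On $\{1\le\rho\le2\}$, both $g_\epsilon-g_0$ and $J_\epsilon-J_0$ are $O(\epsilon)$ in every $C^k$. Undoing the dilation gives the required decay.
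\end{proof}

\section{Calabi-Yau metrics and K\"ahler-Ricci solitons}\label{s:profiles}

It remains to find profiles that solve \eqref{ode}.

\subsection{Solutions of the profile equation}

Let $\alpha_1,\dots,\alpha_\ell$ be positive, not necessarily distinct, and let $a\le0$ or $a=1$. Let $\zeta$, $\zeta'$ and $\zeta_{jk}$, $1\le k\le n_j$, be independent random variables with density $e^{-\tau}$ on $(0,\infty)$. Put
\[
S=\sum_{j,k}\frac{\zeta_{jk}}{\alpha_j},\qquad w_\pm(\tau)=\max\{\pm(\tau-a),0\}^{d_B},
\]
and define, for $t>0$,
\[
Y_\pm=\EE\,w_\pm(S),\qquad Z_\pm=Y_\pm\prod_j\alpha_j^{-n_j},\qquad f_\pm(t)=\frac{\EE\,w_\pm(S+\zeta/t)}{Y_\pm}.
\]
The lower sign is used only when $a=1$, in which case $0<Y_-\le1$. Keeping a single term of $S$ gives
\begin{equation}\label{Ylower}
Y_+\ge d_B!\,\alpha_*^{-d_B}e^{-a_+\alpha_*},\qquad \alpha_*=\min_j\alpha_j,\quad a_+=\max\{a,0\}.
\end{equation}

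\begin{lemma}\label{l:average}
The functions $f_\pm$ are analytic for $t>0$ and smooth in $1/t$ up to $t=\infty$, where they equal $1$. Their derivatives with respect to $1/t$ are positive for $f_+$ and nonpositive for $f_-$, also at $t=\infty$. Moreover
\begin{equation}\label{key}
\mathcal D_af_\pm=a,\qquad -\alpha_j\frac{\partial\log Z_\pm}{\partial\alpha_j}=n_jf_\pm(\alpha_j).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $\pm$ where possible. If $a\le0$, then $f_+$ is a polynomial in $1/t$. If $a=1$, put $U(\tau)=\EE\,w(S+\tau)$. Then
\[
Yf(t)=\int_0^\infty U(\tau/t)e^{-\tau}d\tau=t\int_0^\infty U(\tau)e^{-t\tau}d\tau
\]
is analytic for $t>0$. The function $U$ is smooth on $[0,1)$. This is clear for $w_-$, because the density of $S$ is smooth on $[0,\infty)$, and it follows for $w_+$ because $w_++(-1)^{d_B}w_-$ is a polynomial. Split $U$ with a cutoff function supported in $[0,1)$ and equal to $1$ near $0$. The first piece contributes a smooth function of $1/t\ge0$, and the second a function that vanishes to infinite order at $t=\infty$. The signs of the derivatives come from those of $w_\pm'$.

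For \eqref{key} we use two identities. For $\beta,\gamma\ge0$ and $\psi$ a translate of $w$,
\begin{align*}
\EE\,\psi(\beta\zeta)-\EE\,\psi(\gamma\zeta)&=(\beta-\gamma)\,\EE\,\psi'(\beta\zeta+\gamma\zeta'),\\
\EE\,\psi'(\beta\zeta+\beta\zeta')&=\EE[\zeta\,\psi'(\beta\zeta)].
\end{align*}
To get the first, integrate $\EE\,\psi(\beta\zeta+\gamma\zeta')$ by parts, once in $\zeta$ and once in $\zeta'$, and subtract. The second holds because $\zeta+\zeta'$ has density $\tau e^{-\tau}$. With $T=S+\zeta/t$, these identities and direct differentiation give
\begin{gather*}
tY(f-1)=\EE\,w'(T),\qquad -tYf'=\EE\Big[\frac\zeta t\,w'(T)\Big],\\
-tY\,\frac{f(t)-f(\alpha_j)}{t-\alpha_j}=\frac1{\alpha_j}\EE\,w'\Big(T+\frac{\zeta'}{\alpha_j}\Big)=\EE\Big[\frac{\zeta_{jk}}{\alpha_j}\,w'(T)\Big].
\end{gather*}
Adding these and using $(\tau-a)w'=d_Bw$, we find
\[
-tY\Big(f'+a(f-1)+\sum_jn_j\frac{f(t)-f(\alpha_j)}{t-\alpha_j}\Big)=\EE\big[(T-a)w'(T)\big]=d_BYf ,
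\]
which is $\mathcal D_af=a$. In the same way,
\[
-\alpha_j\frac{\partial Y}{\partial\alpha_j}=\frac{n_j}{\alpha_j}\EE[\zeta_{j1}w'(S)]=\frac{n_j}{\alpha_j}\EE\,w'\Big(S+\frac\zeta{\alpha_j}\Big)=n_jY\big(f(\alpha_j)-1\big),
\]
which is the second equation in \eqref{key}.
\end{proof}

\subsection{Type 1 case: Proof of Theorem \ref{thmA}}

Choose constants as follows, where $c\in(0,i_B)$ is the parameter of the family.
\[
\begin{array}{l|c|ccc}
&&a&c_+&c_-\\ \hline
\text{Calabi-Yau and shrinking}&\lambda\ge0&-\lambda&1&0\\
\text{steady and expanding}&\lambda\le0&1&c-\lambda&c
\end{array}
\]
In both rows,
\[
a(c_+-c_-)=-\lambda,\qquad c_+\ge c_-\ge0,\qquad c_+>0,\qquad a_+c_+<\delta .
\]
Terms with $c_-=0$ are omitted below. On $(0,\infty)^\ell$ consider
\[
\Phi(\alpha)=c_+\log Z_+-c_-\log Z_-+A,\qquad A=\sum_jn_jm_j\alpha_j .
\]
From \eqref{Ylower}, $Y_-\le1$, $\delta\alpha_*\le A$ and $\alpha_j\le A$, we get
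\[
\Phi\ge\Big(1-\frac{a_+c_+}\delta\Big)A-(c_+-c_-)\,r\log A-c_+d_B\log\alpha_* .
\]
So $\Phi\to\infty$ as $A\to\infty$ or $\alpha_*\to0$, and $\Phi$ has a critical point $\alpha$. At this point set
\[
f=c_+f_+-c_-f_- .
\]
By \eqref{key}, $\mathcal D_af=-\lambda$, and the equation $d\Phi=0$ says exactly that $f(\alpha_j)=m_j\alpha_j$. Since the $m_j$ are distinct, so are the $\alpha_j$.

By Lemma \ref{l:average}, $f$ has positive derivative with respect to $1/t$, and $f(\infty)=c_+-c_-\ge0$. Hence $f>0$, and $f$ is a Type 1 profile. It is collapsing in the steady case, where $c_+=c_-$, and conical in the other cases. When $a=0$ the field $X$ vanishes and the metric is Ricci-flat. Propositions \ref{p:global}, \ref{p:volume} and \ref{p:cone} now give all the metrics of the theorem.

It remains to distinguish the members of the two families, for which $a=1$. The zero set of $X$ is $B$, with induced metric $\omega_B$, so a homothety between two of the solitons is an isometry. By \eqref{field} it preserves the eigenvalues $-m_j\alpha_j$ of $\nabla X$ normal to $B$. Since $f(t)$ and $f(t)/t$ are decreasing, the numbers $m_j\alpha_j=f(\alpha_j)$ are ordered like the $m_j=f(\alpha_j)/\alpha_j$. So the eigenvalues determine $\alpha$. In turn $\alpha$ determines $c$, through
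\[
c\,(f_+-f_-)(\alpha_1)-\lambda f_+(\alpha_1)=m_1\alpha_1,\qquad f_+-f_->0 .
\]
This proves Theorem \ref{thmA}.\qed

\begin{remark}
On a subinterval of $(0,i_B)$, the families can be chosen to depend smoothly on $c$. Indeed, the pairs $(c,\alpha)$ with $d\Phi=0$ form a real-analytic set. Any such set is a countable union of connected analytic submanifolds \cite{BM}. The function $c$ takes uncountably many values, so it is nonconstant on one of them, and that submanifold contains an analytic arc parametrized by $c$.
\end{remark}

\subsection{Type 2 case: Proof of Theorem \ref{thmB}}

Here $\lambda=0$ and $n_\ell=1$. Fix $a\le0$, and apply Lemma \ref{l:average} to the first $\ell-1$ summands only. Write $p=f_+$, which is a polynomial in $1/t$ with $p>0$ for $t>0$ and $p(\infty)=1$. On $(0,\infty)^{\ell-1}$ consider
\[
\Phi=\log Z_++\frac12\sum_{j<\ell}n_jm_j\alpha_j^2+\frac{(A-a)^2}{2m_\ell},\qquad A=\sum_{j<\ell}n_jm_j\alpha_j .
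\]
By \eqref{Ylower}, $\Phi$ attains a minimum. At that point put $\alpha_\ell=(a-A)/m_\ell<0$. By \eqref{key}, the equation $d\Phi=0$ says that
\begin{equation}\label{crit2}
p(\alpha_j)=m_j\alpha_j(\alpha_j-\alpha_\ell),\qquad j<\ell .
\end{equation}
In particular the $\alpha_j$ are distinct. The first equation in \eqref{key} is an identity of rational functions, so it also holds for $t<0$. It can be written
\[
(Wp)'=W\kappa,\qquad W=e^{at}t^{d_B}\prod_{j<\ell}(t-\alpha_j)^{n_j},\qquad \kappa=a+\sum_{j<\ell}\frac{n_jp(\alpha_j)}{t-\alpha_j}.
\]
Following the pattern of \cite{AC}, we correct $p$ on the negative half-line by a solution of the homogeneous equation. Define
\[
f=\frac{\tilde p}{t-\alpha_\ell},\qquad
\tilde p(t)=\begin{cases}p(t),&t>0,\\[2pt] p(t)-p(\alpha_\ell)W(\alpha_\ell)/W(t),&t<0.\end{cases}
\]
Then $(W\tilde p)'=W\kappa$ and $\tilde p(\alpha_\ell)=0$, so $f$ is analytic on $\R\setminus\{0\}$. By \eqref{crit2}, $f(\alpha_j)=m_j\alpha_j$ for $j<\ell$, and
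\[
f(\alpha_\ell)=\kappa(\alpha_\ell)=a-A=m_\ell\alpha_\ell .
\]
Comparing residues gives $\kappa/(t-\alpha_\ell)=\sum_{j\le\ell}n_jf(\alpha_j)/(t-\alpha_j)$. Dividing the equation $(W\tilde p)'=W\kappa$ by $(t-\alpha_\ell)W$ therefore yields $\mathcal D_af=0$, now for all $\ell$ summands.

Clearly $f>0$ for $t>0$. For $t<\alpha_\ell$ we have $\kappa<0$, so
\[
\tilde p(t)=-\int_t^{\alpha_\ell}\frac{W(\tau)}{W(t)}\,\kappa(\tau)\,d\tau>0
\]
and $f<0$. Since $a\le0$, we have $|W|\to\infty$ as $t\to-\infty$, so $tf(t)\to1$ at both ends. Thus $f$ is a collapsing Type 2 profile. Propositions \ref{p:global} and \ref{p:volume} give part (a) for $a=0$ and part (b) for $a<0$.

As before, a homothety between two of these solitons is an isometry. Along $B$ we have $\operatorname{div}X=-2a\sum_{j\le\ell}n_jm_j\alpha_j=-2a^2$, which determines $a$. Finally, $Z_+$ is the Laplace transform of a positive measure, so $\log Z_+$ is convex and $\Phi$ has positive definite Hessian. The minimum is therefore unique and depends smoothly on $a$. This proves Theorem \ref{thmB}.\qed

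\begin{example}
For $\mathcal O(-1)\oplus\mathcal O(-1)\to\PP^1$ and $a=0$, we find $\alpha_1=1$, $\alpha_2=-1$ and $p=1+1/t$. The Calabi-Yau metric of Theorem \ref{thmB} has profile $f=1/t$.
\end{example}

\begin{remark}\label{rem:exponent}
We explain the discrepancy with \cite[Theorem B(b)]{Cif}. In the notation of the Type 2 part of the proof of \cite[Proposition 4.4]{Cif}, the function used on $(-\infty,\alpha_1)$ is
\[
F_1(t)=t^{-d_B}e^{-at}\int_{\alpha_1}^tx^{d_B}e^{ax}q(x)p_c(x)\,dx,\qquad a>0 .
\]
The polynomial $q$ has degree $\ell-2$ and a zero in each of $\ell-2$ intervals to the right of $\alpha_1$. So the integrand has constant sign on $(-\infty,\alpha_1)$, and the integral has a nonzero limit as $t\to-\infty$. Hence $|F_1|$ grows exponentially, not polynomially. The coefficient of $d\xi_1^2$ in the metric then decays exponentially, the curves $\xi_1\to-\infty$ have finite length, and the metric is incomplete.

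No other choice of constants gives the stated rate. In our notation, the exponent $(4n-2)/3$ corresponds to $|f|\asymp t^{-2}$ at both ends of $I$. When $\lambda=0$ and $a\ne0$, integrating \eqref{ode} and applying l'H\^opital's rule shows that a solution of polynomial growth is asymptotic at each end to
\[
\frac1a\sum_j\frac{n_jm_j\alpha_j}{t-\alpha_j}=\frac1{at}\sum_jn_jm_j\alpha_j+\frac1{at^2}\sum_jn_jm_j\alpha_j^2+O(t^{-3}).
\]
If the first term vanished, $f$ would have the same sign at both ends, contrary to $tf(t)>0$. So $|f|\asymp|t|^{-1}$, and the volume growth is $R^{2n-1}$. This argument concerns only the present Ansatz; it does not rule out solitons of other kinds on $M$.
\end{remark}

\end{document}
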